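# Response guarantees and extrapolation limits in discrete-time reduced-order modeling: from unperturbed training to strong forcing

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural emulators with energy-conserving nonlinearities, trained on unperturbed data, have been observed to predict how turbulent systems respond to strong forcing. Existing theory shows that such emulators are stable. We prove that they are accurate, and we determine where the accuracy ends. Let $\varepsilon^2$ be the excess one-step log-loss of a dissipative emulator on the unperturbed system. Under additive forcing of any amplitude $U$ and any time dependence, the error in the forced distribution and its first two moments is at most $K(U)\varepsilon$ at all times. The target may be a dissipative stochastic map or a quadratic turbulent system sampled at any interval. No derivative bounds on the emulator and no coverage assumption on the data are needed. For maps, $\log K$ grows quadratically in $U$, which is optimal, and the linear response operator is also accurate to order $\varepsilon$. We then find the exact worst-case extrapolation threshold. With damping factor $m$ and noise amplitude $\sigma$, it equals $2(1-m)\sigma\sqrt{\log(1/\varepsilon)}$ over horizons up to a power of $1/\varepsilon$. Beyond it, an emulator can pass validation by the fluctuation-dissipation theorem and still predict the wrong sign of the response. Finally, we show that the guarantee fails without a bound on the linear operator, and that a causal graph makes local predictions independent of dimension.

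## 1 Introduction

Reduced-order models of turbulent systems are fitted to observed variability and then used to study forcings that were never observed. This poses two problems. The model must remain stable when forcing moves it away from the training data, and it must also remain correct there.

Falasca and Zanna [1] introduced discrete-time neural emulators whose nonlinearity is an exact rotation. Their main finding is numerical: these emulators predict responses to weak and strong forcing after training on unperturbed trajectories alone. They validate responses with the fluctuation-dissipation theorem (FDT), which applies to weak forcing. Massy et al. [2] later proved ergodicity and stability under forcing for a related generative architecture, and noted that their theory does not address accuracy. The first problem is therefore understood, while the evidence on the second is empirical.

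Here we address the second problem. The training loss weights each state by its unperturbed probability, and strong forcing moves the system to states of very small weight. We show that the energy balance alone limits this shift: the forced distribution has a density with respect to the unperturbed one, and its fourth moment is bounded uniformly in time. This gives a response error linear in the training error at every forcing amplitude (Theorem 1) and a corresponding bound on the linear response operator (Theorem 2). We then determine the largest amplitude at which a given training error guarantees accuracy (Theorem 3). Two examples isolate the roles of the physical and causal constraints. All results are analytical, and the proofs are in the appendices.

## 2 Physics constraints and forced responses

### 2.1 Previous work

The turbulent systems of Majda [3] have the form
$$
dx=[F+Ax+B(x,x)]\,d\tau+\Sigma\,dW,\qquad x\cdot B(x,x)=0,\quad A+A^{\mathsf T}<0, \tag{1}
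$$
with $x\in\mathbb R^n$ and $B$ bilinear. The discrete model of [1] is
$$
x_{t+1}=F+MQ(x_t)x_t+\Sigma\xi_t,\qquad Q(x)=\exp S(x), \tag{2}
$$
where the $\xi_t$ are independent standard Gaussian vectors and $S$ is a skew-symmetric matrix produced by a multilayer perceptron. The revised version of [1] observes that $\sigma_{\max}(M)<1$ keeps the expected energy bounded. Böger et al. [4] develop further tests of emulators based on linear response.

Standard perturbation bounds for Markov chains [5, 6] require a pointwise bound on the one-step error, which a training loss does not supply. Zhang, Harlim and Li [7] bound errors in the unforced statistics of learned diffusions. They use uniformly Lipschitz estimators and find that an $L^2$ error alone is insufficient in their setting. In reinforcement learning, averaged model errors are transferred to new inputs by assuming a bound on a density ratio [8]. Related Rényi-divergence bounds are available when the dynamics contracts distances [9], which advective nonlinearities generally do not. We derive the required ratio bound from dissipation of energy.

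### 2.2 Systems, emulators and training error

Let $P$ be the transition kernel of the system and $\pi$ its invariant law. We consider two classes, both with invertible $\Sigma$.

- *Dissipative maps.* Here $x_{t+1}=f(x_t)+\Sigma\xi_t$, with $f$ measurable and
$$|f(x)|\le m|x|+b,\qquad 0\le m<1. \tag{3}$$
This includes Eq. (2) with $m=\sigma_{\max}(M)<1$ and $b=|F|$, and hence the splitting discretization of Eq. (1) in [1].
- *Sampled flows.* Here $P$ is the exact kernel of Eq. (1) over an arbitrary interval $\Delta>0$. The stochastic Lorenz-96 and triad systems of [1] are examples.

Write $d_{\rm TV}\in[0,1]$ for total variation distance. An emulator $\hat P$ is *dissipative* if, for some $m<1$, some $b_*\ge1$, and all $x$ and $r$,
$$
\Big(\int|y|^4\hat P(x,dy)\Big)^{1/4}\le m|x|+b_*,\qquad
\alpha(r):=\inf_{|x|,|x'|\le r}\big[1-d_{\rm TV}(\hat P(x,\cdot),\hat P(x',\cdot))\big]>0. \tag{4}
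$$
Dissipative maps satisfy Eq. (4), as do the generative emulators of [2] (Appendix B). A dissipative emulator has an invariant law $\hat\pi$.

The *training error* $\varepsilon$ is defined by
$$
\varepsilon^2=\int k(x)\,\pi(dx),\qquad k(x)={\rm KL}\big(P(x,\cdot)\,\|\,\hat P(x,\cdot)\big). \tag{5}
$$
This is the excess negative log-likelihood per step on unperturbed data. For two maps with the same noise, $2\varepsilon^2=\int|\Sigma^{-1}(f-\hat f)|^2d\pi$ is the excess mean squared error in noise units.

A forcing is a deterministic sequence with $|u_t|\le U$, added to the state after each step. Let $P_u(x,\cdot)$ be $P(x,\cdot)$ translated by $u$, and define $\hat P_u$ likewise. The forced laws are
$$
\mu_0=\pi,\quad\mu_{t+1}=\mu_tP_{u_t},\qquad \hat\mu_0=\hat\pi,\quad\hat\mu_{t+1}=\hat\mu_t\hat P_{u_t}.
$$
We compare them in the norm $\|\nu\|_V=\int V\,d|\nu|$, with $V(x)=1+|x|^2$. It controls all probabilities, means and second moments.

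### 2.3 A response guarantee from the unperturbed loss

**Theorem 1.** *(a) Let the system be a dissipative map or a sampled flow, and let the emulator be dissipative. For every $U<\infty$ and every forcing of amplitude at most $U$,*
$$
\sup_{t\ge0}\|\mu_t-\hat\mu_t\|_V\le K\varepsilon .
$$
*The constant $K$ depends only on the system, on $U$, and on $m$, $b_*$ and $\alpha(\cdot)$ in Eq. (4).*

*(b) Suppose both are maps satisfying Eq. (3), and that the singular values of both noise matrices lie in $[1,\kappa]$. Then*
$$
K\le\exp(C_\kappa R^2),\qquad R=\frac{U+b+2\kappa\sqrt n}{1-m},
$$
*where $C_\kappa$ depends only on $\kappa$.*

The case $t=0$ bounds the error in the stationary statistics. The predicted response $\hat\mu_t-\hat\pi$ is therefore within $2K\varepsilon$ of the true response $\mu_t-\pi$. The constant does not involve the size, weights or Lipschitz constant of the network. In part (b), $R^2$ is the energy scale that the forcing can sustain, measured in noise units.

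The proof follows a forced trajectory back to its last visit to a large ball. Inside the ball, noise makes the forced and unforced laws comparable. Outside it, each forced step costs a factor in likelihood, but dissipation makes long excursions so rare that these costs are summable.

## 3 The fluctuation-dissipation theorem: linear accuracy and the limit of validation

### 3.1 Linear responses

The FDT gives the response of an observable $\mathcal A$ to a small impulse in coordinate $j$ as
$$
\mathcal R^j_t(\mathcal A)=-\mathbb E\big[\mathcal A(x_t)\,\partial_j\log\pi(x_0)\big].
$$
Let $\hat{\mathcal R}^j_t$ be the same quantity for the emulator.

**Theorem 2.** *In the setting of Theorem 1(b), there is $C=C(n,m,b,\kappa)$ such that*
$$
\sum_{t\ge0}\ \sup_{|\mathcal A|\le V}\big|\mathcal R^j_t(\mathcal A)-\hat{\mathcal R}^j_t(\mathcal A)\big|\le C\varepsilon .
$$

Cumulative sensitivities are thus accurate to order $\varepsilon$ at every horizon, although the loss controls no derivative of the drift.

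### 3.2 The extrapolation threshold

Fix $0<m<1$. Take both system and emulator from Eq. (2), with $F=0$, $M=mI$ and $\Sigma=I$. Let $\mathcal E_n(\delta,U,T)$ be the supremum of $d_{\rm TV}(\mu_t,\hat\mu_t)$ over all such pairs in dimension $n$ with $\varepsilon\le\delta$, all forcings of amplitude at most $U$, and all $t\le T$.

**Theorem 3.** *Set $U=c(1-m)\sqrt{\log(1/\delta)}$ and let $\delta\to0$.*

1. *If $c<2$, there is $\tau=\tau(c,m)>0$ such that $\mathcal E_n(\delta,U,\delta^{-\tau})\to0$ for every $n$.*
2. *If $c>2$, there are $n$ and $T$, depending only on $c$ and $m$, such that $\mathcal E_n(\delta,U,T)\to1$. This is attained by pairs with $\varepsilon=o(\delta)$ whose responses point in opposite directions.*
3. *There is an absolute constant $c_*>0$ such that, if $c<c_*$, then $\mathcal E_n(\delta,U,\infty)\to0$ for every $n$.*

*Parts 1 and 3 hold for all measurable drifts with $|f(x)|,|\hat f(x)|\le m|x|$.*

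Rescaling the state by the noise amplitude gives the threshold in the abstract. Part 2 has three consequences.

- *The exponent in Theorem 1 has the right order.* For any $\eta>0$, in a suitable fixed dimension, the best constant satisfies $\log K\ge(\frac14-\eta)R^2$ for large $U$.
- *FDT validation does not certify strong forcing.* For the pairs in part 2, Theorem 1 with $U=0$ and Theorem 2 apply with constants independent of $\delta$. The stationary laws and linear response operators agree to $o(\delta)$, yet the forced laws are almost disjoint.
- *No other method avoids the limit.* Take $\delta=N^{-1/2}$. By the chain rule for KL divergence and Pinsker's inequality, unperturbed records of length $N$ from the two models are within $d_{\rm TV}(\pi,\hat\pi)+\varepsilon\sqrt{N/2}=o(1)$ of each other. No procedure using such a record can be reliable over this class once $U$ exceeds $(1-m)\sqrt{2\log N}$ by a fixed factor.

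## 4 Physics constraints and causal constraints: two examples

### 4.1 The bound on the linear operator is needed

The default model in [1] leaves $M$ unconstrained and initializes it from a linear inverse model. Such a matrix can be stable and still amplify some directions.

**Proposition 4.** *Let $n\ge2$, and let $M$ have spectral radius below one and $\sigma_{\max}(M)>1$. Take the system $x_{t+1}=Mx_t+\xi_t$. For any $\delta,H>0$, there is an emulator of the form (2), with the same $M$ and with $\varepsilon\le\delta$, whose unforced expected energy, started from $\pi$, exceeds $H$ at some time.*

An energy-conserving nonlinearity and a small loss are therefore not enough. One remedy keeps $M$: solve $\Gamma-M^{\mathsf T}\Gamma M=I$ and take rotations that preserve $x^{\mathsf T}\Gamma x$. Equation (3) then holds in that norm.

### 4.2 A causal graph removes the dimension

Forcing all $n$ sites at amplitude $U_\infty$ gives $U^2=nU_\infty^2$, so the constant in Theorem 1(b) is exponential in $n$. An exact causal constraint removes this dependence for local predictions.

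Consider two maps with $\Sigma=I$, both started from $\pi$. Suppose that $f_k$ and $\hat f_k$ depend only on a set ${\rm pa}(k)$ of coordinates. For a site $i$ and a time $t$, define
$$
I_t=\{i\},\qquad I_s=\bigcup_{k\in I_{s+1}}{\rm pa}(k),\qquad N=\sum_{s=1}^t|I_s|.
$$

**Proposition 5.** *(a) If every component of the forcing is at most $U_\infty$ in absolute value, the two forced laws of $x^{(i)}_t$ differ in total variation by at most*
$$
N e^{NU_\infty^2/2}\max_k\|f_k-\hat f_k\|_{L^2(\pi)} .
$$
*(b) Fix $0<m<1$ and $U_\infty>0$, and take $f(x)=mx$. Without the graph constraint, there are emulators of the form (2), with $M=mI$ and $\varepsilon$ exponentially small in $n$, for which this distance at $t=2$ stays bounded away from zero at every site.*

This gives a mechanism for the benefit of causal regularization under strong forcing reported in [1].

### 4.3 Challenges and practical considerations

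- *Worst-case constants.* The bounds give the correct scaling over a class of models. They are too large to serve as numerical error bars for the experiments in [1]. For an infinite horizon we determine the threshold only up to an absolute factor.
- *Size of the loss.* We do not prove that training makes $\varepsilon$ small. For a sampled flow, $\varepsilon$ includes the error of the chosen noise model.
- *Forcing between observations.* For flows, our forcing acts at the sampling times. Some restriction is unavoidable because of aliasing [14]. If $J$ is the planar quarter-turn, the systems $dx=(-x+\omega Jx)\,d\tau+dW$ with $\omega\in2\pi\mathbb Z/\Delta$ share one sampled kernel. Their mean responses $(I-\omega J)^{-1}F$ to a sustained force differ.
- *Hidden variables.* We assume a Markovian state with nondegenerate noise. The results do not cover the non-Markovian climate closure in [1].

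## 5 Conclusions

For dissipative emulators of Markovian turbulent systems, the unperturbed one-step loss controls the response to every bounded additive forcing, uniformly in time. This strengthens the numerical finding of [1] and the stability results of [2] to an accuracy guarantee. In the worst case, the admissible amplitude grows only as $\sqrt{\log(1/\varepsilon)}$, and validation on the same unperturbed record cannot extend it. Going further requires forced data or more structure, such as a causal graph. The exact infinite-horizon threshold and an extension to memory closures remain open.

## Appendix A. Coverage of forced states by unperturbed data

The following lemma combines a last-exit decomposition with a multiplicative drift condition of the kind used in [10]. We place the likelihood ratio of the forcing inside that condition.

**Lemma A.** *Let $q>1$. For $|u|\le U$, suppose $P_u(x,\cdot)$ has density $\ell_u(x,\cdot)$ with respect to $P(x,\cdot)$. Suppose that, for some function $G\ge0$, some $\gamma\in[0,1)$ and some $\beta\ge0$,*
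$$
\int\ell_u(x,y)^qe^{G(y)}P(x,dy)\le e^{\gamma G(x)+\beta}. \tag{A1}
$$
*Put $h=(\beta+q)/(1-\gamma)$ and $D=\{G\le h\}$. Then $\pi(e^G)\le e^h$. If also, for some $\Lambda\ge1$, all $x$ and all $|u|\le U$,*
$$
P_u(x,dy)\le\Lambda\,\pi(dy)\quad\text{on }D, \tag{A2}
$$
*then $\|d\mu_t/d\pi\|_{L^q(\pi)}\le4\Lambda$ for all $t$.*

*Proof.* Equation (A1) with $u=0$ and Jensen's inequality give $P^ke^G\le e^{\gamma^kG+h}$. Hence
$$\pi(e^G\wedge H)\le\pi(e^{\gamma^kG+h}\wedge H)$$
for every constant $H$. Letting $k\to\infty$ and then $H\to\infty$ proves the first claim.

Let $\mathbb E$ refer to the unforced stationary chain. Define
$$
L_{s,t}=\prod_{k=s}^{t-1}\ell_{u_k}(x_k,x_{k+1})\,\mathbf 1_{\{x_{k+1}\notin D\}},\qquad L_{t,t}=1.
$$
Put $\bar G=\max(G,h)$. The choice of $h$ gives $\gamma G+\beta\le\bar G-q$, and $\bar G=G$ outside $D$. Thus
$$
\int_{D^c}\ell_u(x,y)^qe^{\bar G(y)}P(x,dy)\le e^{\bar G(x)-q}.
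$$
Iterating and using $\bar G\ge h$, we obtain
$$
\mathbb E L_{s,t}^q\le\pi(e^{\bar G-h})\,e^{-q(t-s)}\le2e^{-q(t-s)}. \tag{A3}
$$

Now split the forced paths according to the last time $s\in\{1,\dots,t\}$ at which they lie in $D$. Assign $s=0$ if there is no such time. For $g\ge0$,
$$
\mu_t(g)=\mathbb E[L_{0,t}g(x_t)]+\sum_{s=1}^t\int_D\mathbb E[L_{s,t}g(x_t)\mid x_s=x]\,\mu_s(dx).
$$
By (A2), $\mu_s\le\Lambda\pi$ on $D$. With $1/q+1/q'=1$, Hölder's inequality and (A3) give
$$
\mu_t(g)\le\Lambda\sum_{s=0}^t\mathbb E[L_{s,t}g(x_t)]\le\frac{2\Lambda}{1-e^{-1}}\|g\|_{L^{q'}(\pi)} .
$$
Duality completes the proof. ∎

We now verify (A1) and (A2) with $q=4$.

### A.1 Dissipative maps

Rescale so that the singular values of $\Sigma$ lie in $[1,\kappa]$. The invariant law exists by Appendix B. Put $a=(1-m)R\ge2$ and $G(x)=a|x|$. Completing the square and applying Gaussian concentration gives
$$
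\begin{aligned}
\int\ell_u^4e^G\,dP(x,\cdot)&=e^{6|\Sigma^{-1}u|^2}\,\mathbb E\,e^{a|f(x)+4u+\Sigma\xi|}\\
&\le\exp\!\big(6U^2+a(m|x|+b+4U+\kappa\sqrt n)+\tfrac12a^2\kappa^2\big).
\end{aligned}
$$
So (A1) holds with $\gamma=m$ and $\beta=(10+\kappa^2/2)a^2$. The set $D$ lies in the ball of radius $12\kappa^2R$.

Let $R_0$ be the value of $R$ at $U=0$. We have $(\mathbb E|\xi|^8)^{1/8}\le2\sqrt n$. Stationarity and Minkowski's inequality then give $\|x\|_{L^8(\pi)}\le R_0$ and $\|f\|_{L^2(\pi)}\le R_0$.

Let $\phi$ be the density of $\Sigma\xi$. Jensen's inequality gives
$$
\pi(y)=\int\phi(y-f(x))\,\pi(dx)\ge\phi(0)\,e^{-(|y|+R_0)^2/2}.
$$
Every forced transition density is at most $\phi(0)$. Therefore
$$
P_u(x,dy)\le e^{(|y|+R_0)^2/2}\,\pi(dy), \tag{A4}
$$
and (A2) holds with $\log\Lambda=\frac12(13\kappa^2R)^2$.

### A.2 Sampled flows

Let $g$ be the drift in Eq. (1), so that $x\cdot g(x)\le c_0-d|x|^2$ for some $c_0,d>0$. This dissipative elliptic diffusion has a unique invariant law and smooth transition densities [17]. Let $X$ be its solution from $x$.

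*Energy estimate.* Put $\lambda_0=d/(2\|\Sigma\|^2)$ and $c=(2c_0+{\rm tr}\,\Sigma\Sigma^{\mathsf T})/d$. For $0\le\lambda\le\lambda_0$, set $a(s)=\lambda e^{-d(\tau-s)}$. By Itô's formula, $\exp(a(s)|X_s|^2-cd\int_0^sa)$ is a supermartingale on $[0,\tau]$. Hence
$$
\mathbb Ee^{\lambda|X_\tau|^2}\le\exp(\lambda e^{-d\tau}|x|^2+c\lambda). \tag{A5}
$$
Taking $\lambda=\lambda_0/V(x)$ shows that $P_uV^2\le CV^2$.

*Condition (A1).* We use the shift coupling of Wang [12]. Fix a small $\eta\le\min(1,\Delta)$. Let $\chi$ vanish before $\Delta-\eta$ and increase linearly to one at $\Delta$. Then $Y=X+\chi u$ satisfies $Y_\Delta\sim P_u(x,\cdot)$ and
$$
dY=g(Y)\,d\tau+\Sigma(dW+v\,d\tau),\qquad v=\Sigma^{-1}[\chi'u+g(X)-g(Y)].
$$
The control $v$ vanishes before $\Delta-\eta$. Afterwards, since $g$ is quadratic, $|v|^2\le c_2(\eta^{-2}+|X|^2)$, with $c_2$ independent of $\eta$ and $x$. If $78c_2\eta\le\lambda_0$, Jensen's inequality in time and (A5) give
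$$
\mathbb E\exp\Big(78\int|v|^2d\tau\Big)\le C_\eta\,e^{78c_2\eta|x|^2}. \tag{A6}
$$

In particular, Novikov's condition holds for $Z=\exp(-\int v\cdot dW-\frac12\int|v|^2)$. Under the measure with density $Z$, the process $Y$ has the unforced law. Thus $\ell_u(x,Y_\Delta)=1/\mathbb E[Z\mid Y_\Delta]$. Write
$$Z^{-6}=e^{6\int v\cdot dW-36\int|v|^2}\,e^{39\int|v|^2}.$$
The square of the first factor has expectation at most one. Jensen's inequality and Cauchy–Schwarz give
$$
\int\ell_u^6\,dP_u\le\mathbb EZ^{-6}\le\Big(\mathbb Ee^{78\int|v|^2}\Big)^{1/2}.
$$

Take $G(x)=\lambda_0|x|^2/4$. From $|X+u|^2\le(1+\eta)|X|^2+(1+\eta^{-1})U^2$, (A5) and (A6),
$$
\int\ell_u^4e^G\,dP\le\Big(\int\ell_u^6\,dP_u\Big)^{1/2}\big(P_ue^{2G}\big)^{1/2}\le C'_\eta\,e^{\gamma G(x)},
$$
where $\gamma=(1+\eta)e^{-d\Delta}+78c_2\eta/\lambda_0$. This is below one for small $\eta$.

*Condition (A2).* Choose a ball $\mathcal B$ that contains the $U$-neighborhood of $D$ and has $\pi(\mathcal B)\ge\frac12$. By the parabolic Harnack inequality [15], every nonnegative solution of the Fokker–Planck equation on $(0,\infty)\times\mathbb R^n$ satisfies
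$$\sup_{\mathcal B}p(\Delta,\cdot)\le c_{\mathcal B}\inf_{\mathcal B}p(2\Delta,\cdot).$$
The constant depends only on $\mathcal B$, $\Delta$ and the coefficients. Transition densities have mass one, so $p_\Delta(x,y)\le c_{\mathcal B}/|\mathcal B|$ for all $x$ and all $y\in\mathcal B$. The stationary solution satisfies $\inf_{\mathcal B}\pi\ge1/(2c_{\mathcal B}|\mathcal B|)$. Hence (A2) holds with $\Lambda=2c_{\mathcal B}^2$.

## Appendix B. Proof of Theorem 1

The next lemma is the contraction argument of Hairer and Mattingly [11], with constants that are uniform over the forcing.

**Lemma B.** *Assume Eq. (4). Put $R=(b_*+U)/(1-m)$, $\alpha=\alpha(2R)$ and $\theta=1-\alpha(1-m)/4$. Every signed measure $\nu$ of total mass zero satisfies*
$$
\|\nu\hat P_{u_1}\cdots\hat P_{u_k}\|_V\le\frac{2R^2}{\alpha}\,\theta^k\|\nu\|_V .
$$

*Proof.* Minkowski's inequality and convexity give
$$\int|y|^2\hat P_u(x,dy)\le m|x|^2+(1-m)R^2.$$
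Let $\omega=\alpha/(2(1-m)R^2)\le\frac12$, and let $\|\cdot\|_\omega$ be the norm with weight $1+\omega|x|^2$. For $x\ne x'$, put $s=|x|^2+|x'|^2$ and $e=\|\hat P_u(x,\cdot)-\hat P_u(x',\cdot)\|_\omega$.

If $s\le4R^2$, the two kernels share mass at least $\alpha$. Therefore
$$
e\le2(1-\alpha)+\omega[ms+2(1-m)R^2]=2-\alpha+m\omega s\le\theta(2+\omega s).
$$
If $s>4R^2$, then $\omega s\ge2\alpha$, so $\omega s/(2+\omega s)\ge\alpha/2$. Therefore
$$
e\le2+\tfrac{1+m}2\,\omega s\le\theta(2+\omega s).
$$
Integrating over the positive and negative parts of $\nu$ gives $\|\nu\hat P_u\|_\omega\le\theta\|\nu\|_\omega$. Iterate and use $\omega V\le1+\omega|x|^2\le V$. ∎

With $u=0$, the contraction also gives the invariant law $\hat\pi$ and convergence to it.

*Maps satisfy Eq. (4).* Take $b_*=b+2\kappa\sqrt n$, so that $R$ is as in Theorem 1(b). Starting points in any bounded set give Gaussians with boundedly separated means. On the ball of radius $2R$ the separation is at most $4R$. Hence $\alpha\ge2\Phi(-2R)\ge e^{-CR^2}$, where $\Phi$ is the normal distribution function.

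*The emulators of [2] satisfy Eq. (4).* Their kernel is the time-one law of a diffusion with bounded, nondegenerate noise. Its drift grows at most linearly, and its inner product with the state is at most $C|x|-\gamma|x|^2$ for some $\gamma>0$. Itô's formula for $|x|^4$ gives the moment bound. Next, add $(1-s)(x'-x)$ to the path from $x$ and apply Girsanov's theorem. This bounds ${\rm KL}(\hat P(x,\cdot)\|\hat P(x',\cdot))$ uniformly on bounded sets. The inequality $1-d_{\rm TV}\ge\frac12e^{-{\rm KL}}$ then gives $\alpha(r)>0$.

*Proof of Theorem 1.* Translation does not change KL divergence, and $\int(\sqrt p-\sqrt{\hat p})^2\le{\rm KL}(p\|\hat p)$. By Cauchy–Schwarz,
$$
\|P_u(x,\cdot)-\hat P_u(x,\cdot)\|_V\le\sqrt{k(x)}\,\big[2P_uV^2(x)+2\hat P_uV^2(x)\big]^{1/2}\le c_1\sqrt{k(x)}\,V(x).
$$
For any signed density $w$, Hölder's inequality then gives
$$
\|(w\pi)(P_u-\hat P_u)\|_V\le c_1\varepsilon\,\|w\|_{L^4(\pi)}\|V\|_{L^4(\pi)} . \tag{B1}
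$$
The last factor is finite by Lemma A. We use the standard telescoping identity
$$
\mu_t-\pi\hat P_{u_0}\cdots\hat P_{u_{t-1}}=\sum_{s=0}^{t-1}\mu_s(P_{u_s}-\hat P_{u_s})\hat P_{u_{s+1}}\cdots\hat P_{u_{t-1}} . \tag{B2}
$$
Apply Lemma A to the system and Lemma B to the emulator. With (B1), they bound the norm of (B2) by $K_1\varepsilon$, where
$$
K_1=\frac{32R^2\Lambda\,c_1\|V\|_{L^4(\pi)}}{\alpha^2(1-m)} .
$$
Taking $u=0$ and $t\to\infty$ gives $\|\pi-\hat\pi\|_V\le K_1\varepsilon$. Lemma B controls the evolution of this initial difference. Thus part (a) holds with $K=(1+2R^2/\alpha)K_1$.

In part (b), we may take $c_1=2(1+R^2)$. Also $\|V\|_{L^4(\pi)}\le1+R^2$ and $(1-m)^{-1}\le R$. The bounds on $\Lambda$ and $\alpha$ give $K\le e^{C_\kappa R^2}$. ∎

## Appendix C. Proof of Theorem 2

Constants here depend only on $n,m,b,\kappa$. Put $\nu=-\partial_j\pi$ and $\hat\nu=-\partial_j\hat\pi$. Both have mass zero, and $\mathcal R^j_t=\nu P^t$ and $\hat{\mathcal R}^j_t=\hat\nu\hat P^t$.

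We have $\nu=\pi\mathcal D$, where $\mathcal D(x,dy)=-\partial_{y_j}\phi(y-f(x))\,dy$, and similarly $\hat\nu=\hat\pi\hat{\mathcal D}$. The Gaussian KL formula gives
$$|f(x)-\hat f(x)|^2+\|\Sigma\Sigma^{\mathsf T}-\hat\Sigma\hat\Sigma^{\mathsf T}\|^2\le Ck(x).$$
Interpolate linearly between the two means and the two covariances. Each derivative of the Gaussian density is that density times a polynomial in the centered variable, with bounded coefficients. Hence
$$
\|\mathcal D(x,\cdot)-\hat{\mathcal D}(x,\cdot)\|_V\le C\sqrt{k(x)}\,V(x),\qquad \|\mathcal D(x,\cdot)\|_V+\|\hat{\mathcal D}(x,\cdot)\|_V\le CV(x).
$$
Since $\nu-\hat\nu=\pi(\mathcal D-\hat{\mathcal D})+(\pi-\hat\pi)\hat{\mathcal D}$, Theorem 1 gives $\|\nu-\hat\nu\|_V\le C\varepsilon$.

The density $w_s=d(\nu P^s)/d\pi$ is the conditional expectation of $(\Sigma^{-\mathsf T}\xi_{-1})_j$ given $x_s$. Thus $\|w_s\|_{L^8(\pi)}\le C$. Lemma B applied to $P$ gives $\|w_s\|_{L^1(\pi)}\le C\theta^s$, with $\theta<1$ chosen to serve for both kernels. Interpolation gives $\|w_s\|_{L^4(\pi)}\le C\theta^{s/7}$.

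Telescoping as in (B2), and applying (B1) and Lemma B, we find
$$
\|\nu P^t-\hat\nu\hat P^t\|_V\le C\varepsilon\Big(\theta^t+\sum_{s=0}^{t-1}\theta^{s/7}\theta^{t-1-s}\Big).
$$
The right side is summable in $t$. ∎

## Appendix D. Proof of Theorem 3

Write $L=\log(1/\delta)$ and $\rho=U/(1-m)=c\sqrt L$. Part 3 follows from Theorem 1(b), because $K\delta\le\exp(C_1(\rho+R_0)^2-L)\to0$ when $C_1c^2<1$.

### D.1 Below the threshold

Choose $\eta>0$ with $c+\eta<2$. Extend the unforced stationary chain to negative times. The forced system then satisfies
$$
|x_s|\le\rho+\sum_{k\ge0}m^k|\xi_{s-1-k}| .
$$
The sum has mean at most $R_0$ and is a $(1-m^2)^{-1/2}$-Lipschitz function of the noise. Put $r=(c+\eta)\sqrt L+R_0$. Gaussian concentration gives
$$\mu_s(|x|>r)\le\delta^{(1-m^2)\eta^2/2}.$$
On $\{|x|\le r\}$, Eq. (A4) gives $\mu_s\le e^{(r+R_0)^2/2}\pi$. Since $\pi(|f-\hat f|^2)\le2\delta^2$, Cauchy–Schwarz yields
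$$
\mu_s\big(1\wedge|f-\hat f|\big)\le\delta^{(1-m^2)\eta^2/2}+\delta^{\,1-(c+\eta)^2/4-o(1)},
$$
uniformly in $s$ and in the pair of models. By (B2),
$$
d_{\rm TV}(\mu_t,\hat\mu_t)\le d_{\rm TV}(\pi,\hat\pi)+\sum_{s<t}\mu_s\big(1\wedge|f-\hat f|\big).
$$
The first term is $O(\delta)$ by Theorem 1 with $U=0$. Any positive $\tau$ below both exponents proves part 1.

### D.2 Above the threshold

We construct a chain of regions that the forcing traverses but noise rarely does. It is an energy-conserving version of the "combination lock" examples in reinforcement learning [13].

Choose $0<\eta\le(1-m)/4$ with $c(1-2\eta)>2$, and choose $J\ge1$ with $m^J\le\eta$. Put
$$N=J+\lceil4/(1-m)^2\rceil,\qquad n=N+1.$$
Let $e_0,\dots,e_N$ be an orthonormal basis. Set $r_k=(1-m^k)\rho$, so that $r_{k+1}=mr_k+U$. For $1\le k\le N$, let $\mathcal C_k$ be the ball with center $r_ke_k$ and radius $\eta\rho\le U/4$. These balls are disjoint. Define
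$$
f(x)=\begin{cases}m|x|e_{k+1},&x\in\mathcal C_k,\ 1\le k<N,\\ m|x|e_0,&\text{otherwise},\end{cases}
\qquad
\hat f=\begin{cases}-f&\text{on }\mathcal C_N,\\ f&\text{otherwise}.\end{cases}
$$

*Training error.* Let $p_k=\pi(\mathcal C_k)$ and consider an unforced step into $\mathcal C_k$, with $k>J$.

- From outside $\mathcal C_{k-1}$, the drift is orthogonal to $e_k$. The step requires $\xi\cdot e_k\ge r_k-\eta\rho\ge(1-2\eta)\rho$.
- From inside $\mathcal C_{k-1}$, it requires $\xi\cdot e_k\ge r_k-\eta\rho-m(r_{k-1}+\eta\rho)\ge U/2$.

Stationarity gives
$$
p_k\le e^{-(1-2\eta)^2\rho^2/2}+e^{-U^2/8}p_{k-1}.
$$
Since $(N-J)U^2/8\ge\rho^2/2$, iteration gives $p_N\le(N+1)e^{-(1-2\eta)^2\rho^2/2}$. Therefore
$$
\varepsilon^2=2m^2\int_{\mathcal C_N}|x|^2d\pi\le4(N+1)\rho^2e^{-(1-2\eta)^2\rho^2/2}=o(\delta^2). \tag{D1}
$$

*Forced response.* Take $u_k=Ue_{k+1}$ for $0\le k<N$, and $u_N=0$. Both invariant laws have second moment at most $R_0^2$. With probability tending to one, $|x_0|$ and $|\xi_0|,\dots,|\xi_N|$ are all at most $\sqrt\rho$. On this event, for large $\rho$, induction gives
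$$|x_k-r_ke_k|\le(k+1)\sqrt\rho,\qquad x_k\in\mathcal C_k,\qquad 1\le k\le N,$$
in both models. At time $N+1$, the system is at $mr_Ne_0+O(\sqrt\rho)$ and the emulator is at $-mr_Ne_0+O(\sqrt\rho)$. Their total variation distance tends to one. Together with (D1), this also gives the lower bound on $K$ in Section 3.2.

### D.3 Passing to neural networks

Each drift above equals $m\exp(S(x))x$ for a bounded measurable skew-symmetric $S$: rotate $x$ to the required direction within a plane containing both. Perceptrons with a continuous nonpolynomial activation are dense in the continuous functions on compact sets [16]. By Lusin's theorem, there are networks $S_i\to S$ almost everywhere.

The resulting drifts satisfy $f_i\to f$ almost everywhere and $|f_i(x)|=m|x|$. By dominated convergence, the training error of $f_i$ as an emulator of $f$ tends to zero. Theorem 1 shows that its stationary and forced laws converge in $\|\cdot\|_V$. The same holds for networks $\hat f_i\to\hat f$. Since $|f_i-\hat f_i|^2\le4V$, the training error of the pair $(f_i,\hat f_i)$ converges to that of $(f,\hat f)$. Choosing $i$ large for each $\delta$ proves part 2. ∎

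## Appendix E. Proofs of Propositions 4 and 5

We construct measurable rotations and approximate them as in Appendix D.3. Training errors converge by dominated convergence. Laws at a fixed time converge in total variation by Scheffé's lemma, applied to the path densities.

*Proof of Proposition 4.* Let $s=\sigma_{\max}(M)$, with unit right singular vector $v$. Take $Q(x)=I$ for $|x|\le r$ and $Q(x)x=|x|v$ otherwise. Since $\pi$ is Gaussian, $\varepsilon\to0$ as $r\to\infty$.

The function $\psi(x)=(|x|-r)_+$ is convex. For $|x|>r$, Jensen's inequality gives $\hat P\psi(x)\ge s|x|-r\ge s\psi(x)$. The inequality $\hat P\psi\ge s\psi$ is trivial for $|x|\le r$. Hence $\pi\hat P^t\psi\ge s^t\pi(\psi)\to\infty$. Fix a time at which the expected energy exceeds $2H$. By Fatou's lemma, it exceeds $H$ for a sufficiently close network. ∎

*Proof of Proposition 5.* (a) In each model, the vectors $(x_s^{(k)})_{k\in I_s}$, $0\le s\le t$, form a Markov chain. Telescoping bounds the required distance by
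$$
\sum_{s<t}\ \sum_{k\in I_{s+1}}\mu_s\big(|f_k-\hat f_k|\big).
$$
This sum has $N$ terms, and each depends only on the restricted chain. Forcing shifts $N$ independent Gaussian variables of that chain, each by at most $U_\infty$. The likelihood ratio therefore has second moment at most $e^{NU_\infty^2}$. Cauchy–Schwarz gives the bound.

(b) Here $\pi=\mathcal N(0,I/(1-m^2))$. Let $\mathbf 1=(1,\dots,1)$ and $\mathcal H=\{\mathbf 1\cdot x>nU_\infty/2\}$. Set $\hat f(x)=-mx$ on $\mathcal H$ and $\hat f(x)=mx$ elsewhere. We have $\pi(\mathcal H)\le e^{-(1-m^2)nU_\infty^2/8}$, so Cauchy–Schwarz gives
$$\varepsilon^2\le C_m\,n\,e^{-(1-m^2)nU_\infty^2/16}.$$
Apply the single impulse $u_0=U_\infty\mathbf 1$. With probability tending to one as $n\to\infty$, $x_0\notin\mathcal H$ and $x_1\in\mathcal H$. At $t=2$, each coordinate of the system has law $\mathcal N(mU_\infty,(1-m^2)^{-1})$. The corresponding emulator law converges in total variation to $\mathcal N(-mU_\infty,(1-m^2)^{-1})$. ∎
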